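\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Descend}{\textsc{Descend}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}

\title{The Tropical Simplex Algorithm without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tropical geometry, linear programming, simplex method, degeneracy, pivoting rules}

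\begin{document}

\begin{abstract}
We extend the tropical simplex algorithm of Allamigeon, Benchimol, Gaubert and Joswig to all tropical linear programs. For an input of size $N$ with $m$ inequalities and $n$ variables, an iteration takes time $O(N+d\log d)$, where $d=\min(m,n)$. We also give a deterministic pivoting rule which needs at most $(4m)^{1+\log_2 d}$ pivots. Each of its decisions reduces to polynomially many mean payoff games.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\T=\R\cup\{-\infty\}$, with the maximum as addition $\oplus$ and the usual sum as multiplication $\odot$. A \emph{tropical linear program} is a problem of the form
\begin{equation}\label{eq:lp}
\text{minimize } c\odot x\quad\text{subject to}\quad A^+\odot x\oplus b^+\ \geq\ A^-\odot x\oplus b^-,\quad x\in\T^n,
\end{equation}
where $c\in\T^n$, and $A^\pm$, $b^\pm$ are the positive and negative parts of a signed tropical $m\times n$ matrix $A$ and of a signed vector $b$. We write $\cP(A,b)$ for its feasible set. Throughout, $m,n\geq1$ and
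\[
d:=\min(m,n),\qquad N:=m+n+\text{number of finite entries of }A .
\]

Allamigeon, Benchimol, Gaubert and Joswig \cite[Theorem~1]{ABGJ15} showed how to follow the simplex method on a lift of \eqref{eq:lp} to real Puiseux series while computing with the tropical data only. Their algorithm starts from a given basic point and spends time $O(n(m+n))$ per iteration. It applies to \emph{standard} programs. These satisfy a primal and a dual general position assumption, and their feasible set is a bounded subset of $\R^n$. The number of iterations is not estimated there.

The programs which encode mean payoff games \cite{AGG12} are often sparse, with many equal coefficients and with solutions having infinite coordinates. Our first result removes all the assumptions, and at the same time lowers the cost of an iteration. As in \cite{ABGJ15}, a \emph{tropical pivoting rule} is any way of selecting a constraint with tropically negative reduced cost.

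\begin{theorem}\label{th:main}
Consider an arbitrary tropical linear program. For every tropical pivoting rule, Algorithm~\ref{alg:main} terminates, and it returns an optimal solution or detects infeasibility. An iteration, consisting of a pivot and of the computation of all reduced costs, takes time $O(N+d\log d)$.

The bases visited in Phase~II form a run of the classical simplex algorithm on the explicit lift~\eqref{eq:lift} to real Puiseux series. The basic points and reduced costs computed are the signed valuations of the classical ones. If $(A\ b)$ and $(A^\top\ c^\top)$ are tropically sign generic, the same is true for every lift.
\end{theorem}

The bound is always $O(mn)$, and for sparse input it is nearly linear instead of quadratic. It counts additions and comparisons of signed sums of $O(d)$ input coefficients, and operations on integers with $O(\log N)$ bits. Thus no perturbation is hidden in long numbers. Some hypothesis is needed for the last assertion, since in general the valuation of the feasible set depends on the lift \cite[\S3.2]{ABGJ15}.

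Our second result bounds the number of iterations.

\begin{theorem}\label{th:rule}
There is a deterministic tropical pivoting rule with which Phase~II of Algorithm~\ref{alg:main} stops after at most $(4m)^{1+\log_2 d}$ pivots, for every tropical linear program and every feasible starting basis. For rational input, each decision of the rule is computed in strongly polynomial time, given an oracle for the winner of a mean payoff game.
\end{theorem}

According to the recent preprints \cite{Ope26} and \cite[Theorem~1]{Com26}, mean payoff games with integer payments can be solved in strongly polynomial time. With that result the oracle can be dropped, and the tropical simplex algorithm runs in deterministic quasi-polynomial time. Nothing else below depends on these preprints. Theorem~\ref{th:rule} is a statement about the simplex method: to find just an optimal point it is faster to call the game algorithm directly. We have not been able to decide whether some tropical pivoting rule needs only polynomially many pivots; see Section~\ref{sec:proofs}.

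The proofs replace the coefficients by independent indeterminates, suitably ordered. Every basis is then described by a primal and a dual tree. One routine, in the style of Dijkstra's algorithm, performs the ratio test and updates both trees. It is arranged so that every comparison involves only edge-disjoint tree paths, and this allows ties to be broken in constant time. Theorem~\ref{th:rule} needs two more tools, because the tropical objective value is often constant over many pivots. We show how to compare the exact objective values of two arbitrary basic points (Proposition~\ref{prop:compare}), and how to obtain an exact optimal basis, rather than a tropical optimum, from mean payoff games (Proposition~\ref{prop:oracle}).

\begin{algo}[Tropical simplex algorithm]\label{alg:main}\leavevmode
\begin{enumerate}
\item \emph{Phase I.} Find a feasible basis $B$ with its primal and dual trees, or report that $\cP(A,b)$ is empty (Section~\ref{sec:proofs}).
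\item \emph{Phase II.} While some tropical reduced cost is tropically negative:
\begin{enumerate}
\item let the pivoting rule select such a constraint $h$;
\item find the constraint $h'$ which replaces $h$ (Proposition~\ref{prop:ratio});
\item update $B$, both trees and the reduced costs (Corollary~\ref{cor:update}).
\end{enumerate}
\item Return the tropical basic point of $B$.
\end{enumerate}
\end{algo}

The earlier work closest to Theorem~\ref{th:main} is \cite{ABGJ14}; see also \cite{Ben14}. It solves arbitrary programs by running the algorithm of \cite{ABGJ15} on a perturbed standard program, over an ordered group whose rank grows with the dimension. An iteration then consists of $O(n(m+n))$ operations on vectors in that group, and the lift is a perturbed program over Hahn series. Loho \cite{Loh20} gave a different pivoting method on trees for tropical feasibility. Lexicographic perturbation goes back to Charnes \cite{Cha52}, and its evaluation through extremal edges on tree paths is known for shortest path problems; see \cite{CCE13}. Our trees are the tangent graphs of \cite{ABGJ15}, and our sweep is a reorganization of the traversal of a tropical edge given there.

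As for the number of pivots, combinatorial rules can be tropicalized \cite{ABGJ14}. The best worst case bounds known to us for such rules are the subexponential expected bounds of \cite{Kal92a,MSW96}. A polynomial bound on average is proved in \cite{ABG14}. Kalai and Kleitman \cite{KK92} and Kalai \cite{Kal92b} proved that paths, and monotone paths, of quasi-polynomial length exist in every polyhedron. The recurrence behind Theorem~\ref{th:rule} is theirs. What we add is a rule which realizes it one step at a time from tropical data. Pivoting rules guided by a known optimum also appear in work of Sanit\`a \cite{San26} on $0/1$-polytopes.

Section~\ref{sec:prelim} sets up the lift and the program with indeterminate coefficients. Section~\ref{sec:trees} describes bases by trees. Pivots are treated in Section~\ref{sec:pivot}, reduced costs in Section~\ref{sec:costs}, and the pivoting rule in Section~\ref{sec:rule}. The two theorems are proved in Section~\ref{sec:proofs}.

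\section{Preliminaries}\label{sec:prelim}

\subsection{Signed tropical numbers and Puiseux series}
A signed tropical number $w$ is either $-\infty$, or a \emph{modulus} $|w|\in\R$ together with a sign. Let $\K$ be the ordered field of real generalized Puiseux series in a positive infinitesimal $t$, with $\val(t^{-a})=a$ and $\val(0)=-\infty$. The \emph{signed valuation} of a series consists of its valuation and its sign. A \emph{lift} of \eqref{eq:lp} is a program
\[
\text{minimize } \bm c\bm x\quad\text{subject to}\quad \bm A\bm x+\bm b\geq0,\quad \bm x\geq 0
\]
over $\K$ whose coefficients have signed valuations $A$, $b$, $c$.

A signed tropical matrix is \emph{tropically sign generic} if, in the expansion of each of its minors, the finite terms of largest modulus all have the same sign. In this case the signed valuations of the minors do not depend on the lift. We use the following two facts in Section~\ref{sec:oracle} only.
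\begin{itemize}
\item[(F1)] Let $(A\ b)$ be tropically sign generic. Then $\val$ maps the feasible set of every lift onto $\cP(A,b)$. This remains true if a set of rows is imposed with equality in both programs \cite[\S3.2]{ABGJ15}.
\item[(F2)] Deciding whether a system of tropical affine inequalities with integer coefficients has a solution reduces in polynomial time to deciding the winner of a mean payoff game \cite{AGG12}.
\end{itemize}

\subsection{A distinguished lift}
Collect the data in a matrix $(w_{ij})$ with rows $0,\dots,m$ and columns $0,\dots,n$. For $i\in[m]$ and $j\in[n]$ put $w_{ij}=a_{ij}$, $w_{i0}=b_i$ and $w_{0j}=c_j$. Let $E$ consist of the positions of the finite entries of $A$, and of all positions $(i,0)$ and $(0,j)$ with $i\in[m]$, $j\in[n]$. Fix a bijection $\nu\colon E\to[N]$. We call $e\in E$ \emph{artificial} if $w_e=-\infty$, which happens only in row $0$ and column $0$. Let $\epsilon_e=-1$ if $w_e$ is tropically negative, and $\epsilon_e=1$ otherwise.

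With $\Omega=(n+2)!$, we lift each entry $-\infty$ to $0$ and each finite entry to
\begin{equation}\label{eq:lift}
\bm w_e=\epsilon_e\,\Omega^{\epsilon_e2^{\nu(e)}}\,t^{-|w_e|}.
\end{equation}
Below, ``the lift'' means this one. The algorithm never constructs it. The next lemma is proved as in \cite[Proposition~7]{ABGJ15}.

\begin{lemma}\label{lem:lift}
The valuation maps the feasible set of the lift onto $\cP(A,b)$, and optimal solutions to optimal solutions.
\end{lemma}
\begin{proof}
On non-negative series, $\val$ is an order preserving semiring homomorphism. So the image of the feasible set lies in $\cP(A,b)$. Conversely, let $x\in\cP(A,b)$ and $\bm x_j=t^{-x_j}$, with $t^{+\infty}=0$. Each row has at most $n+1$ negative terms, with coefficients of absolute value at most $1$. If there is one, then some positive term has a valuation at least as large as all of them, and a coefficient at least $\Omega>n+1$. Hence $\bm x$ is feasible. The last claim follows from $\val(\bm c\bm x)=c\odot\val(\bm x)$.
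\end{proof}

\subsection{Free programs}
For $g\in\Gamma:=\Z^E$ let
\[
\alpha(g)=\sum_{e\text{ artificial}}g_e,\qquad \omega(g)=\sum_{e\text{ not artificial}}g_e|w_e| .
\]
For $g\neq0$, let $e$ be the element of the support of $g$ with the largest number $\nu(e)$. We declare $g>0$ if the triple
\begin{equation}\label{eq:order}
(-\alpha(g),\ \omega(g),\ \epsilon_eg_e)
\end{equation}
is lexicographically positive. This makes $\Gamma$ a totally ordered group.

Let $\F$ be the field of real rational functions in indeterminates $X_e$, $e\in E$. The \emph{degree} $\deg p\in\Gamma$ of a non-zero polynomial is its largest exponent, and its \emph{sign} is the sign of the corresponding coefficient. Both notions extend to quotients, and $\deg0=-\infty$. In this way $\F$ is an ordered field.

A matrix $M$ over $\F$, with rows $R\sqcup\{0\}$ and columns $C\sqcup\{0\}$, is \emph{free} if
\begin{itemize}
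\item $M_{00}=0$, and all other entries of row $0$ and of column $0$ are non-zero;
\item the non-zero entries are monomials $\pm X^{g_{ij}}$ with linearly independent exponents $g_{ij}\in\Gamma$.
\end{itemize}
The transpose of a free matrix is free. Distinct non-zero terms of a minor have distinct degrees, so they never cancel. We write $M_i$ for row $i$ and $M^j$ for column $j$. The \emph{free program} of $M$ is
\[
\text{minimize } M_0x\quad\text{subject to}\quad x_0=1,\quad M_ix\geq0\ \ (i\in R),\quad x_j\geq0\ \ (j\in C).
\]
Its inequality \emph{constraints} are indexed by $R\sqcup C$.

The \emph{principal} free matrix has $R=[m]$, $C=[n]$, entries $M_e=\epsilon_eX_e$ for $e\in E$, and zeros elsewhere. Algorithm~\ref{alg:main} walks on the feasible bases of its free program. The artificial entries of column $0$ serve as an anti-cycling device.

\subsection{The simplex method}
A \emph{basis} is a pair $B=(I,J)$, with $I\subset R$ and $J\subset C$, such that $M_{IJ}$ is square and non-singular. The empty pair is allowed. The constraints in $I\sqcup(C\setminus J)$ are \emph{active}. Two bases are \emph{adjacent} if their active sets differ by one exchange.

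Let $x^B$ be the vector supported in $J\cup\{0\}$ with $x^B_0=1$ and $M_ix^B=0$ for $i\in I$. The basis is \emph{feasible} if $x^B$ is. Symmetrically, let $y^B$ be the row vector supported in $I\cup\{0\}$ with $y^B_0=1$ and $y^BM^j=0$ for $j\in J$. The \emph{reduced costs} of the active constraints are $\bar c_i=-y^B_i$ for $i\in I$ and $\bar c_j=y^BM^j$ for $j\in C\setminus J$. Expanding $y^BMx$ in two ways gives, whenever $x_0=1$,
\begin{equation}\label{eq:identity}
M_0x=M_0x^B+\sum_{i\in I}\bar c_i\,M_ix+\sum_{j\in C\setminus J}\bar c_j\,x_j .
\end{equation}

A \emph{pivot} releases an active constraint $h$ and keeps the others tight. Along this line, the value of each inactive constraint changes at some \emph{rate}. A constraint $h'$ with negative rate which reaches zero first becomes active. By Cramer's rule, the coordinates of $x^B$, the slacks $M_ix^B$, the rates and the reduced costs are, up to sign, minors of $M$ divided by $\det M_{IJ}$. All these notions apply to a lift as well.

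\begin{lemma}\label{lem:transfer}
The principal free program and the lift have the same bases. Let $u\in\F$ be a coordinate, a slack, a rate or a reduced cost at some basis, and let $\bm u\in\K$ be its counterpart in the lift. If $u\neq0$ and $\alpha(\deg u)=0$, then $\bm u$ has the sign of $u$ and valuation $\omega(\deg u)$. Otherwise $\bm u=0$.
\end{lemma}
\begin{proof}
The denominator $\det M_{IJ}$ contains no artificial indeterminate, so it suffices to prove the same statement for a minor. If its leading term contains an artificial indeterminate, then by \eqref{eq:order} all its terms do, and the minor vanishes in the lift.

Otherwise, consider the terms $\pm X^g$ with $\alpha(g)=0$ and $\omega(g)$ maximal. In the lift, they contribute $\pm\Omega^{\delta(g)}$ to the coefficient of $t^{-\omega(g)}$, where $\delta(g)=\sum_e\epsilon_eg_e2^{\nu(e)}$. The exponents $g$ are $0/1$-vectors, so by \eqref{eq:order} the leading term is the only one to maximize the integer $\delta(g)$. There are at most $(n+1)!<\Omega$ terms. Hence the leading one determines the sign of the sum.
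\end{proof}

The \emph{tropical basic point} and the \emph{tropical reduced costs} of a basis are the signed valuations of its basic point and reduced costs in the lift. An active constraint is \emph{improving} if its tropical reduced cost is tropically negative.

Let $f(x)$ be the linear form $M_0x$ with the artificial indeterminates of row $0$ set to zero. The same substitution turns $\bar c_h$ into the reduced cost $r_h$ for the objective $f$, and \eqref{eq:identity} holds for $f$ and the $r_h$. Reduced costs do not involve column $0$. Therefore $r_h$ has the same leading term as $\bar c_h$ if $\alpha(\deg\bar c_h)=0$, and $r_h=0$ otherwise. In particular,
\begin{equation}\label{eq:improving}
h\text{ is improving}\iff r_h<0 .
\end{equation}

\section{Tropical basic points and tangent trees}\label{sec:trees}

\subsection{Tangent trees}
We view a free matrix as a bipartite graph on its rows and columns, with one signed edge for each non-zero entry. Let $\xi$ be a vector over $\Gamma\cup\{-\infty\}$ indexed by the columns. The \emph{level} of row $i$ is
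\[
\ell_i(\xi)=\max_j\,(g_{ij}+\xi_j).
\]
An edge $(i,j)$ is \emph{tight} at $\xi$ if it attains this maximum and the maximum is finite.

A \emph{tangent tree} with \emph{potential} $\xi$ is a tree of tight edges such that its columns are those with $\xi_j$ finite, and its rows lie in $R$ and have degree two. A single column is allowed. Along a path in such a tree, the difference of two potentials or levels is the alternating sum of the exponents $g_{ij}$ on the path. So the tree determines $\xi$ up to an additive constant.

\begin{lemma}\label{lem:tree}
Let $M$ be a free matrix.
\begin{enumerate}
\item[(i)] For every $\xi$, the tight edges form a forest.
\item[(ii)] Let $U$ be a tangent tree with rows $K$, columns $L$ and potential $\xi$. All maximal minors of $M_{KL}$ are non-zero. Its kernel is spanned by a vector $z$, which we extend by zero outside $L$, with $\deg z=\xi$. For $i\in K$, the only tight edges of row $i$ are its two edges in $U$, and the two corresponding terms $M_{ij}z_j$ have opposite signs. A row $i\notin K$ of finite level has exactly one tight edge $(i,j)$, and $M_iz$ has the sign and the degree of $M_{ij}z_j$.
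\item[(iii)] For every basis $B=(I,J)$ there is a unique tangent tree $T_B$ with rows $I$ and columns $J\cup\{0\}$. It has the potential $\deg x^B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The alternating sum of the exponents around a cycle of tight edges would vanish, contrary to their independence.

(ii) Since $U$ connects all the columns in $L$, the claims on tight edges follow from (i). Consider the rescaled matrix with entries $X^{-\ell_i(\xi)}M_{ij}X^{\xi_j}$, for $i\in K$ and $j\in L$. Its entries have degree $0$ on the edges of $U$ and negative degree elsewhere. After deleting any column $j$, the tree has a unique perfect matching: root it at $j$ and match each row with its child. So every maximal minor of the rescaled matrix has leading term $\pm1$, and Cramer's rule gives $z$. In the sum $M_iz$, the terms of largest degree are those of the tight edges. This proves the remaining claims.

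(iii) The graph of $M_{IJ}$ has a perfect matching, and column $0$ is adjacent to all rows of $I$. Hence the Cramer numerators of the $x^B_j$, $j\in J$, are non-zero. Each row $i\in I$ has at least two tight edges at $\deg x^B$, because $M_ix^B=0$. A forest with $2|I|+1$ nodes and at least $2|I|$ edges is a tree with exactly $2|I|$ edges. This gives $T_B$, and uniqueness follows from (ii).
\end{proof}

We call $T_B$ the \emph{primal tree} of $B$. Applying the lemma to $M^\top$ gives the \emph{dual tree} $D_B$. It has rows $I\cup\{0\}$, columns $J$ of degree two, and potential $\deg y^B$.

Because column $0$ and row $0$ are full, the lemma shows that no inactive constraint vanishes at $x^B$, and that no $\bar c_h$ is zero. Thus a free program is primally and dually non-degenerate.

\subsection{Breaking ties in constant time}
All running times in Sections~\ref{sec:trees}--\ref{sec:costs} refer to the principal matrix or its transpose, whose exponents are the unit vectors of $\Gamma$. For a potential or a level $g$ we store only $\alpha(g)$ and $\omega(g)$. All our trees have $O(d)$ nodes and are built by adding leaves.

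We say that $g\in\Gamma$ is given in \emph{simple form} if it is written as a signed sum of a bounded number of edges and of alternating sums along tree paths, with no edge occurring twice.

\begin{lemma}\label{lem:ties}
After constant work per added leaf, the sign of an element in simple form is found in constant time.
\end{lemma}
\begin{proof}
The numbers $\alpha(g)$ and $\omega(g)$ are obtained from the stored values at the ends of the paths. If both vanish, we need the edge $e$ in the support of $g$ with the largest number, and its coefficient. As no edge occurs twice, the support is the union of the given edges and paths. Alstrup and Holm \cite{AH00} maintain a weighted tree under addition of leaves so that an addition, and a query for the extremal weight on a path, take constant time. So one query per path finds $e$. If $e$ lies on a path, its coefficient depends only on whether the path meets the row or the column of $e$ first. One more query, from the start of the path to the row of $e$, decides this.
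\end{proof}

\begin{remark}
Instead of using \cite{AH00}, one can keep a table of the answers for all pairs of nodes, at a cost of $O(d)$ per leaf. An iteration then takes time $O(N+d^2)$, which is still $O(mn)$.
\end{remark}

\begin{corollary}\label{cor:read}
Given a tangent tree, the tight edges of all rows are found in time $O(N)$. Given $T_B$ and $D_B$, the tropical basic point and all tropical reduced costs of $B$ are found in time $O(N)$.
\end{corollary}
\begin{proof}
For a row $i$ outside the tree, the difference $(g_{ij}+\xi_j)-(g_{ij'}+\xi_{j'})$ consists of a tree path and two further edges. So it is in simple form. Signs and degrees of $x^B$, $y^B$ and $y^BM^j$ are then given by Lemma~\ref{lem:tree}(ii), and Lemma~\ref{lem:transfer} converts them into signed valuations.
\end{proof}

\section{Pivoting between two tropical basic points}\label{sec:pivot}

\subsection{The sweep}
Let $B=(I,J)$ be a basis, not necessarily feasible, let $\xi=\deg x^B$, and let $h$ be an active constraint. The \emph{sweep} maintains two disjoint trees, a growing tree $U_s$ and a shrinking subtree $F_s$ of $T_B$. It also defines a vector $\eta$ on the columns of $U_s$. It starts as follows.
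\begin{itemize}
\item If $h$ is a row, then $U_0$ and $F_0$ are the two components of $T_B-h$, in an order to be specified. We put $\eta=\xi$ on $U_0$ and $\lambda_0=0$.
\item If $h$ is a column, then $U_0=\{h\}$, $F_0=T_B$, $\eta_h=0$ and $\lambda_0=-\infty$.
\end{itemize}
Let $K$ and $L$ be the sets of rows and of columns of $U_0\cup F_0$. Then $|L|=|K|+2$.

Given $U_s$ and $F_s$, choose an edge $(i,j)$ from a row of $F_s$ to a column of $U_s$ which minimizes
\[
\kappa(i,j)=\ell_i(\xi)-g_{ij}-\eta_j ,
\]
and let $\lambda_{s+1}$ be the minimum. Delete one of the two edges of row $i$ in $F_s$, according to a \emph{branching rule} to be specified. The component which does not contain $i$ is $F_{s+1}$. The other component is attached to $U_s$ by the edge $(i,j)$, which gives $U_{s+1}$. On its columns we put $\eta=\xi-\lambda_{s+1}$.

The sweep stops at the first index $s^*$ for which there is no edge to choose. We write $U=U_{s^*}$, $F=F_{s^*}$ and $\lambda_{s^*+1}=+\infty$, and we put $\eta=-\infty$ outside $U$. For $j\in L$, let $\sigma(j)$ be the first $s$ with $j\in U_s$, or $s^*+1$ if there is none. Thus $\xi_j-\eta_j=\lambda_{\sigma(j)}$.

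\begin{lemma}\label{lem:sweep}
For every branching rule the following hold.
\begin{enumerate}
\item[(i)] The sequence $(\lambda_s)$ is non-decreasing. If $\lambda\in\Gamma$ and $\lambda_s\leq\lambda\leq\lambda_{s+1}$, then all edges of $U_s\cup F_s$ are tight at $\xi(\lambda):=\max(\xi,\lambda+\eta)$.
\item[(ii)] The tree $U$ is a tangent tree with potential $\eta$. Its kernel vector $z$ satisfies $M_iz=0$ for all $i\in K$.
\item[(iii)] Let $i\in R\setminus I$ have the tight edge $(i,p)$ at $\xi$ and the tight edge $(i,q)$ at $\eta$, with $p\neq q$. Then $\rho_i:=\ell_i(\xi)-\ell_i(\eta)$ satisfies $\lambda_{\sigma(q)}<\rho_i<\lambda_{\sigma(p)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\xi^s(\lambda)$ be equal to $\lambda+\eta$ on $U_s$, to $\xi$ on $F_s$, and to $-\infty$ elsewhere. Suppose that the edges of $U_s\cup F_s$ are tight at $\xi^s(\lambda_s)$. This holds for $s=0$, where $\xi^0(\lambda_0)=\xi$. A row $i$ of $F_s$ then has level $\ell_i(\xi)$. So every candidate edge has $\kappa(i,j)\geq\lambda_s$, and $\lambda_{s+1}\geq\lambda_s$.

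Now let $\lambda$ increase. The edges of $U_s$ stay tight, since no coordinate grows faster than theirs. The edges of $F_s$ stay tight as long as $\lambda\leq\lambda_{s+1}$, by the definition of $\kappa$. At $\lambda_{s+1}$ the chosen edge is tight too, and $\xi^{s+1}(\lambda_{s+1})=\xi^s(\lambda_{s+1})$. This completes the induction. Finally, $\xi_j-\eta_j=\lambda_{\sigma(j)}$ shows that $\xi^s(\lambda)=\xi(\lambda)$ for $\lambda_s\leq\lambda\leq\lambda_{s+1}$.

(ii) For $\lambda\geq\lambda_{s^*}$ we have $\lambda+\eta\leq\xi(\lambda)$, with equality on $U$. Hence the edges of $U$ are tight at $\eta$. The rows of $K$ outside $U$ lie in $F$, and by the stopping condition they have no entry in a column of $U$.

(iii) The two tight edges are unique, so $\ell_i(\xi)>g_{iq}+\xi_q$ and $\ell_i(\eta)>g_{ip}+\eta_p$. This gives $\xi_q-\eta_q<\rho_i<\xi_p-\eta_p$.
\end{proof}

\begin{lemma}\label{lem:sweeptime}
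If the branching rule takes constant time, the sweep takes time $O(N+d\log d)$.
\end{lemma}
\begin{proof}
Each node moves to the growing tree at most once, and we traverse only the component which moves. When a column joins the growing tree we scan its edges. The rows of $F_s$ are kept in a Fibonacci heap \cite{FT87b}, each with its smallest value of $\kappa$ so far. This requires $O(d)$ insertions and deletions and $O(N)$ key decreases, hence $O(N+d\log d)$ steps and comparisons.

In each step, we first give the key $-\infty$ to all rows which leave the shrinking tree, then delete them, and only then scan the new columns. So finite keys are compared only for edges $(i,j)\neq(i',j')$ with $i,i'\in F_s$ and $j,j'\in U_s$, for the current $s$. In
\[
\kappa(i,j)-\kappa(i',j')=\bigl(\ell_i(\xi)-\ell_{i'}(\xi)\bigr)-(\eta_j-\eta_{j'})-g_{ij}+g_{i'j'},
\]
the first bracket comes from a path in $F_s\subset T_B$, and the second from a path in $U_s$. The last two edges lie in neither of these disjoint trees. This is a simple form, and Lemma~\ref{lem:ties} applies.
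\end{proof}

\subsection{The ratio test}

\begin{proposition}\label{prop:ratio}
Let $B$ be a feasible basis of the principal free program, and let $h$ be improving. Given $T_B$, the constraint $h'$ which replaces $h$ in the pivot is found in time $O(N+d\log d)$.
\end{proposition}
\begin{proof}
As $x:=x^B$ is non-negative, each row of $T_B$ has one positive and one negative edge. We run the sweep with the following choices. If $h$ is a row, $U_0$ is the component reached by its positive edge. When $(i,j)$ is chosen, we delete the edge of row $i$ which has the same sign as $(i,j)$.

Each row of $U$ then has one edge of each sign. By Lemma~\ref{lem:tree}(ii) we may take $z\geq0$. The constraint $h$ is positive at $z$. This is clear if $h$ is a column. If $h$ is a row, then $\eta\leq\xi$ with equality on $U_0$, so the positive edge of $h$ is its tight edge at $\eta$. All other active constraints vanish at $z$. Hence the non-negative points
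\[
x(\mu)=\frac{x+\mu z}{1+\mu z_0},\qquad\mu\geq0,
\]
lie on the half-line followed by the pivot. Call a row $i\in R\setminus I$ \emph{blocking} if $M_iz<0$, that is, if it has a negative tight edge at $\eta$. Corollary~\ref{cor:read} finds these rows.

Suppose first that no row is blocking. Then all $x(\mu)$ are feasible. The form $f$ is non-negative on the feasible set and strictly decreases along the half-line, by \eqref{eq:improving}. So $z_0\neq0$, and column $0$ lies in $U$. As this column is adjacent to every row in $R$, the tree $F$ has no row. It is a single column $j\in J$. The point $z/z_0$ is feasible, lies on the half-line, and has $j$th coordinate zero. Thus $h'=j$.

Otherwise, $h'$ is the blocking row with the smallest ratio $M_ix/(-M_iz)$. This ratio has degree
\[
\rho_i=g_{ip_i}+\xi_{p_i}-g_{iq_i}-\eta_{q_i},
\]
where $(i,p_i)$ is the positive tight edge at $\xi$ and $(i,q_i)$ is the negative tight edge at $\eta$. The vectors $\xi$ and $\eta$ involve only edges in rows of $I$. So the $\rho_i$ are pairwise distinct, and it suffices to find the smallest one.

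We compare $\rho_i$ and $\rho_k$ in constant time as follows. By Lemma~\ref{lem:sweep}(iii), $\sigma(q_i)<\sigma(p_i)$ and $\sigma(q_k)<\sigma(p_k)$. If $\sigma(p_i)\leq\sigma(q_k)$, the same lemma gives $\rho_i<\rho_k$, and likewise with $i$ and $k$ exchanged. In the remaining case put $s=\max(\sigma(q_i),\sigma(q_k))$. Then $q_i,q_k\in U_s$ and $p_i,p_k\in F_s$. So $\rho_i-\rho_k$ consists of a path in $U_s$, a path in $F_s$ and four edges in the rows $i$ and $k$. This is a simple form.
\end{proof}

\section{Reduced costs}\label{sec:costs}

\noindent
In \cite{ABGJ15}, reduced costs are computed afresh at every basis by a longest path computation. Under perturbation, its comparisons would involve paths of the primal and the dual tree which may overlap, so Lemma~\ref{lem:ties} would not apply. We update the dual tree instead, by a sweep which ignores the signs.

\begin{proposition}\label{prop:exchange}
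Let $B$ and $B'$ be adjacent bases, not necessarily feasible. Then $T_{B'}$ is computed from $T_B$ in time $O(N+d\log d)$.
\end{proposition}
\begin{proof}
Let $h$ be released and $h'$ become active. If $h'$ is a column, put $p=h'$. If $h'$ is a row, let $(h',p)$ be its tight edge at $\xi$. In both cases $p$ is a column of $T_B$. We run the sweep so that $p$ always stays in $F_s$. For this we root $T_B$ at $p$, and always delete the edge from the chosen row to its parent. The resulting vector $z$ is non-zero, and $z_p=0$.

Suppose that $h'$ is a column. Then $T_{B'}$ has rows $K$ and columns $L\setminus\{p\}$. By Lemma~\ref{lem:sweep}(ii), $z$ is a multiple of $x^{B'}$, whose support is all of $L\setminus\{p\}$. So $U$ contains these $|K|+1$ columns, and hence $|K|$ rows. Therefore $T_{B'}=U$.

Suppose that $h'$ is a row. Then $T_{B'}$ has rows $K\cup\{h'\}$ and columns $L$. The level $\ell_{h'}(\eta)$ is finite, for otherwise $M_{h'}z=0$, and $z$ would be a multiple of $x^{B'}$ although $z_p=0$. Let $(h',q)$ be the tight edge at $\eta$. Then $q\neq p$, and $\lambda:=\rho_{h'}>\lambda_{\sigma(q)}$ by Lemma~\ref{lem:sweep}(iii). Let $s\geq\sigma(q)$ be the first index with $\lambda\leq\lambda_{s+1}$. At $\xi(\lambda)$, the edges $(h',p)$ and $(h',q)$ are tight, and so are those of $U_s\cup F_s$. Together they form a forest with $2|K|+3$ nodes and $2|K|+2$ edges. This is a tangent tree, so it equals $T_{B'}$.

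To find $s$, we compare $\lambda$ with $\lambda_{s+1}=\kappa(i,j)$ for $s=\sigma(q),\sigma(q)+1,\dots$ in turn. Here $p,i\in F_s$ and $q,j\in U_s$. So the difference is in simple form, with one path in each tree and three further edges.
\end{proof}

\begin{corollary}\label{cor:update}
After a pivot, both trees, the tropical basic point and all tropical reduced costs are updated in time $O(N+d\log d)$.
\end{corollary}
\begin{proof}
If $(I,J)$ is a basis of $M$, then $(J,I)$ is a basis of $M^\top$ with the complementary active set. So adjacent bases of $M$ give adjacent bases of $M^\top$. Apply Proposition~\ref{prop:exchange} to both matrices, and then Corollary~\ref{cor:read}.
\end{proof}

\begin{remark}\label{rem:load}
The trees of an arbitrary basis $(I,J)$ can be computed at the cost of $O(d)$ iterations. Find a perfect matching in the graph of $M_{IJ}$ by augmenting paths, and add its edges one at a time to the empty basis. This gives a chain of at most $d$ exchanges. It is the counterpart of the initial factorization in the classical method.
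\end{remark}

\section{A quasi-polynomial pivoting rule}\label{sec:rule}

\subsection{The rule}
We work in the principal free program. For a set $S$ of constraints, the \emph{face of $S$} is the set of feasible points at which these constraints vanish. Let $\opt(S)$ be the minimum of $f$ on this face, or $+\infty$ if the face is empty. Suppose that $S$ is active at a feasible basis $B$. By non-degeneracy and \eqref{eq:improving}, we have $f(x^B)=\opt(S)$ if and only if no constraint outside $S$ is improving.

The following procedure pivots in the face of $S$ until it reaches the minimum of $f$ there, or until a constraint outside a given set $H$ becomes active.

\begin{algo}[$\Descend(S,H)$, where $S$ is active at the current basis]\label{alg:descend}\leavevmode
\begin{enumerate}
\item If no constraint outside $S$ is improving, return \emph{optimal}.
\item If $H=\emptyset$, release the first improving constraint outside $S$, pivot, and return the constraint which became active.
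\item Let $H'$ consist of the $\lfloor|H|/2\rfloor$ elements $h\in H$ with the largest values $\opt(S\cup\{h\})$, ties being broken by index. Let $H''=H\setminus H'$.
\item Call $\Descend(S,H')$. Unless its result is a constraint $h\in H''$, return that result.
\item Call $\Descend(S\cup\{h\},H\setminus\{h\})$. If its result is a constraint, return it.
\item Return the result of $\Descend(S,H''\setminus\{h\})$.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:descend}
The procedure releases only improving constraints outside $S$. Either it returns \emph{optimal} at a basis of value $\opt(S)$, or it returns a constraint outside $H$ which became active in its last pivot. If $n-|S|\leq\delta$ with $\delta\geq1$, and $|H|<2^k$, then it makes at most $2^k\binom{\delta+k-1}{k}$ pivots.
\end{proposition}
\begin{proof}
We use induction on $|H|$. For the first two claims, the only point to check is that a constraint $h'$ returned in Step~5 or~6 lies outside $H$. In Step~5 we know that $h'\notin H\setminus\{h\}$, and $h'\neq h$ because $h$ stays active. Step~6 starts at the value $\opt(S\cup\{h\})$, and each pivot strictly decreases $f$. So $\opt(S\cup\{h'\})<\opt(S\cup\{h\})$. Since $h\in H''$, this excludes $h'\in H'\cup\{h\}$. By induction $h'\notin H''\setminus\{h\}$, and hence $h'\notin H$.

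Let $P(\delta,k)$ be the largest possible number of pivots. We have $P(0,k)=0$ and $P(\delta,0)\leq1$. Both $H'$ and $H''\setminus\{h\}$ have fewer than $2^{k-1}$ elements, so
\[
P(\delta,k)\leq2P(\delta,k-1)+P(\delta-1,k)\qquad(\delta,k\geq1).
\]
The bound follows from Pascal's identity.
\end{proof}

It remains to carry out Step~3. The values $\opt(S\cup\{h\})$ are quotients of polynomials which may have exponentially many terms, and their leading terms often agree. We first compare basic points exactly, and then find the optimal ones.

\subsection{Comparing two basic points}

\begin{proposition}\label{prop:compare}
For any two feasible bases $B$ and $B'$ of the principal free program, the sign of $f(x^B)-f(x^{B'})$ is computed in strongly polynomial time.
\end{proposition}
\begin{proof}
Write $x=x^B$ and $x'=x^{B'}$. Let $G$ be the union of the paths which start at column $0$, end at a column, and belong to both $T_B$ and $T_{B'}$. It is a tangent tree, whose potential is $\deg x$ restricted to its columns. By Lemma~\ref{lem:tree}, it is the primal tree of a basis $B''=(I'',J'')$. The rows of $I''$ vanish at $x$ and at $x'$. So \eqref{eq:identity}, for $f$ and $B''$, gives
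\begin{equation}\label{eq:difference}
f(x)-f(x')=\sum_{j\in C\setminus J''}\bigl(r_jx_j-r_jx'_j\bigr).
\end{equation}
We claim that the non-zero products $r_jx_j$ and $r_jx'_j$ have pairwise distinct degrees.

Call an edge \emph{outgoing} if it joins a row in $I''\cup\{0\}$ to a column in $C\setminus J''$. No outgoing edge lies in $D_{B''}$. None lies in $T_B$ or $T_{B'}$, because both tree edges of a row of $I''$ belong to $G$. If $r_j\neq0$, then $\deg r_j=\deg y_i^{B''}+g_{ij}$ for an outgoing edge $(i,j)$. So the degree of a non-zero product with index $j$ involves exactly one outgoing edge, and this edge lies in column $j$. Hence different indices give different degrees. If the two products with the same index $j$ had the same finite degree, then $\deg x_j=\deg x'_j$. The paths from column $0$ to $j$ in the two trees would then coincide, contrary to $j\notin J''$. This proves the claim.

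Thus \eqref{eq:difference} is zero if all the products vanish, and otherwise it has the sign of its term of largest degree. The three trees are computed by Remark~\ref{rem:load}. They give all the signs, and all the degrees as explicit vectors in $\Z^E$.
\end{proof}

\subsection{Optimal bases from mean payoff games}\label{sec:oracle}
Here we consider the free program of any free matrix, with a set $Q\subset R$ of rows imposed as equations. A basis is \emph{optimal} if it is feasible, $Q\subset I$, and $\bar c_h>0$ for all active $h\notin Q$. By non-degeneracy and \eqref{eq:identity}, a feasible program whose objective is bounded below has exactly one optimal basis.

Let $B=(I,J)$ be a non-empty optimal basis, and put $\xi=\deg x^B$ and $\pi=\deg y^B$. Its \emph{critical path} $Z$ starts with the tight edge of row $0$ at $\xi$, and continues in $T_B$ to column $0$. By Lemma~\ref{lem:tree}(ii), the optimal value $M_0x^B$ is non-zero, and its degree is the alternating sum of the exponents along $Z$. Let $I_Z\subset I$ and $J_Z\subset J$ be the sets of inner nodes of $Z$. They have the same positive cardinality.

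\begin{lemma}\label{lem:contract}
From $M$ and $Z$ alone, one can construct in polynomial time a free matrix $M'$, on the rows and columns outside $I_Z$ and $J_Z$, whose program with the equations $Q\setminus I_Z$ has the optimal basis $(I\setminus I_Z,J\setminus J_Z)$.
\end{lemma}
\begin{proof}
We first show that $Z$ without its last edge lies in $D_B$. Let $Z'$ be the set of edges which maximize $\pi_i+g_{ij}+\xi_j$. If a row meets $Z'$, its edges in $Z'$ are exactly its tight edges at $\xi$. If a column meets $Z'$, its edges in $Z'$ are exactly its tight edges at $\pi$, with respect to $M^\top$. By Lemma~\ref{lem:tree}, $Z'$ is a non-empty forest in which the nodes of $I$ and $J$ have degree $0$ or $2$, while row $0$ and column $0$ have degree at most $1$. So $Z'$ is a path from row $0$ to column $0$. Its edges at rows of $I$ lie in $T_B$, whence $Z'=Z$. Its edges at columns of $J$ lie in $D_B$, as claimed.

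Consequently, $Z$ determines the signs and degrees of $x^B_j$ for $j\in J_Z\cup\{0\}$, and of $y^B_i$ for $i\in I_Z\cup\{0\}$. Let $\hat x_j=X^{\xi_j}$ and $\hat y_i=\pm X^{\pi_i}$ be the monomials with these signs and degrees. For $i\in R\setminus I_Z$ and $j\in C\setminus J_Z$, put $M'_{ij}=M_{ij}$, and let $M'_{i0}$ and $M'_{0j}$ be the terms of largest degree in
\[
\sum_{l\in J_Z\cup\{0\}}M_{il}\,\hat x_l\qquad\text{and}\qquad\sum_{l\in I_Z\cup\{0\}}\hat y_l\,M_{lj},
\]
respectively. Each new exponent consists of edges of $Z$ and of one further edge, which occurs in no other entry of $M'$. So $M'$ is free.

Contract the part of $Z$ in $T_B$ to the column $0$. The levels of the remaining rows of $R$ are unchanged, and so are the signs of the terms attaining them. We obtain a tangent tree of $M'$ with rows $I\setminus I_Z$ and columns $(J\setminus J_Z)\cup\{0\}$. By Lemma~\ref{lem:tree}(ii), the pair $(I\setminus I_Z,J\setminus J_Z)$ is a basis of $M'$, and its coordinates and slacks have the same signs as at $B$. Contracting the part of $Z$ in $D_B$ to the row $0$ shows in the same way that the reduced costs keep their signs. Hence this basis is optimal.
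\end{proof}

\begin{proposition}\label{prop:oracle}
Suppose that the moduli $|w_e|$ are integers. Given a set $S$ of constraints, one can decide whether its face is empty, and otherwise find a feasible basis of value $\opt(S)$, in polynomial time with an oracle for mean payoff games.
\end{proposition}
\begin{proof}
Delete the columns in $S$ and impose the rows in $S$ as equations. If this program is feasible it has an optimal basis, since $M_0x\geq0$. That basis also minimizes $f$, because $\bar c_h>0$ implies $r_h\geq0$.

We show below how to test feasibility, and how to compute the degree of the optimal value $v$ when the optimal basis is not empty. This suffices. We check directly whether the empty basis is optimal. If it is not, we recover $Z$ from $\deg v$ by solving a linear system, the exponents being independent. We then continue with the program of Lemma~\ref{lem:contract}. There are at most $d$ rounds. Each multiplies the largest coordinate of an exponent by $O(d)$, so bit lengths remain polynomial.

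Let $\Lambda=\sum_{i,j}\|g_{ij}\|_\infty$, for the current matrix. Every signed sum of distinct exponents lies in the box $[-\Lambda,\Lambda]^E$. Put $\beta=(2\Lambda+1)^N$, let $\gamma$ be one more than the maximum of $\omega$ on the box, and define
\[
\varphi(g)=-\beta\gamma\,\alpha(g)+\beta\,\omega(g)+\sum_{e\in E}\epsilon_eg_e(2\Lambda+1)^{\nu(e)-1}.
\]
For $g$ in the box, the integer $\varphi(g)$ has the sign of $g$. Moreover, $g$ can be read off from the balanced digits of $\varphi(g)$ modulo $\beta$, in base $2\Lambda+1$.

Replace each entry $\pm X^{g_{ij}}$ by $\pm t^{-2\varphi(g_{ij})}$, and call the resulting matrix $\bm M$. The terms of each minor keep their strict order. So the program of $\bm M$ over $\K$ has the same feasible bases and the same optimal basis, and its optimal value $\bm v$ has valuation $2\varphi(\deg v)$. By (F1) and (F2), its feasibility is decided by the oracle.

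Now add the inequality $\bm M_0\bm x\leq\theta$, where $\theta=\pm t^{-k}$ and $k$ is an odd integer. The terms of each minor of the new constraint matrix still have distinct valuations: if exactly one of two terms contains $\theta$, this holds by parity. So the oracle also decides whether $\bm v\leq\theta$. Consider these thresholds for $|k|\leq1+2\sum_{i,j}|\varphi(g_{ij})|$, in their order in $\K$. The value $\bm v$ lies strictly between two consecutive thresholds of the same sign. A binary search finds them with polynomially many calls. This gives $\varphi(\deg v)$, and hence $\deg v$, which lies in the box.
\end{proof}

\section{Proof of the main theorems and further remarks}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with Phase~II. The cost of an iteration is given by Proposition~\ref{prop:ratio} and Corollary~\ref{cor:update}. The principal free program is non-degenerate, so each pivot strictly decreases $f$. No basis is repeated, and the phase terminates.

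By Lemma~\ref{lem:transfer}, every basis visited is feasible for the lift. There, the released constraint has a negative reduced cost, and the new active constraint has a negative rate. As the new basis is feasible too, that constraint attains the minimum in the ratio test of the lift. So each step is a classical simplex pivot, possibly of length zero. At the last basis all reduced costs of the lift are non-negative. Its basic point is optimal for the lift, and its valuation is optimal for \eqref{eq:lp} by Lemma~\ref{lem:lift}.

Coordinates, slacks, rates and reduced costs are quotients of minors of $(\bm A\ \bm b)$ or of $(\bm A^\top\ \bm c^\top)$. Under sign genericity their signed valuations are the same for all lifts. So the run is then a simplex run for every lift.

We turn to Phase~I. If no $b_i$ is tropically negative, the empty basis is feasible. Otherwise we form an auxiliary tropical program. It has an additional variable $x_{n+1}$, with the positive coefficient $0$ in every row, and the objective $x_{n+1}$. The old positions keep their numbers. Thus a basis without the column $n+1$ is feasible for the auxiliary free program if and only if it is feasible for the original one. Among the rows with tropically negative $b_i$, let $i$ maximize $g_{i0}-g_{i,n+1}$. Then $(\{i\},\{n+1\})$ is a feasible basis. We run Phase~II from it, and stop as soon as $n+1$ leaves $J$. Along the way we maintain a second dual tree, for the objective $(c,-\infty)$. An iteration still costs $O(N+d\log d)$. If $n+1$ leaves $J$, we have a feasible basis of the original program together with its two trees.

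Suppose instead that the run ends at a basis $B=(I,J)$ with $n+1\in J$. Let $f$ and $r_i$ refer to the auxiliary program. Then $f(x^B)>0$, and \eqref{eq:identity} at $x=(1,0,\dots,0)$ gives
\[
f(x^B)=-\sum_{i\in I}r_iM_{i0}.
\]
The $r_i$ are non-negative and contain no artificial indeterminate, while the artificial entries $M_{i0}$ are positive. Setting these entries to zero therefore does not decrease the right-hand side, which remains non-zero. Hence $\alpha(\deg x^B_{n+1})=0$. By Lemma~\ref{lem:transfer}, the optimal value of the auxiliary tropical program is finite. A point of $\cP(A,b)$ would give the value $-\infty$, so $\cP(A,b)$ is empty.
\end{proof}

Phase~II can also be started, via Remark~\ref{rem:load}, from any non-degenerate feasible basis of the lift, since Lemma~\ref{lem:transfer} shows that such a basis is feasible for the free program. This covers all basic points of a standard program. For these programs no constraint $x_j\geq0$ ever becomes active, and we obtain the same path as the algorithm of \cite{ABGJ15} with the same rule.

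\begin{proof}[Proof of Theorem~\ref{th:rule}]
Let $B^*$ be the optimal basis of the principal free program. Let $S$ be the set of constraints which are active both at $B^*$ and at the starting basis, and let $H$ be its complement. Every basis has $n$ active and $m$ inactive constraints. Hence $n-|S|\leq d$ and $|H|\leq m+d$.

The rule makes the choices of $\Descend(S,H)$, keeping the recursion stack from one pivot to the next. No constraint outside $H$ can become active, so the procedure ends at the value $\opt(S)=\opt(\emptyset)$. There no constraint is improving. Put $k=\lceil\log_2(m+d+1)\rceil$, so that $2^k\leq4m$. By Proposition~\ref{prop:descend}, the number of pivots is at most
\begin{equation}\label{eq:bound}
2^k\binom{d+k-1}{k}\leq(2d)^k\leq(4m)^{1+\log_2d}.
\end{equation}

The recursion has depth $O(d+k)$, and a call which passes Step~1 makes a pivot before it returns. So $O(d+k)$ calls are started between two consecutive pivots. Each of them sorts at most $m+d$ values $\opt(S\cup\{h\})$. For integer moduli, Propositions~\ref{prop:compare} and~\ref{prop:oracle} do this in polynomial time with the oracle. The proof of Proposition~\ref{prop:oracle} also computes $B^*$.

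Finally, the decisions of the rule depend only on the leading terms of minors of $M$, and of the numerators of differences $f(x^B)-f(x^{B'})$. These polynomials have degree at most $2$ in each indeterminate. So the moduli matter only through the signs of $\omega(g)$ for $\|g\|_1\leq2N$. The algorithm of Frank and Tardos \cite{FT87a} replaces rational moduli, in strongly polynomial time, by integers of bit length polynomial in $N$ for which all these signs are the same. After this replacement the running time is polynomial in $N$.
\end{proof}

The left-hand side of \eqref{eq:bound} is at most $16m^22^d$, so the rule needs polynomially many pivots when $n=O(\log m)$. The best conceivable bound would be the Hirsch bound, which here is $m$. It fails, already for the dimensions of the classical counterexample of Klee and Walkup \cite{KW67}.

\begin{example}
Minimize $\max(x_3,x_4)$ subject to the four rows
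\begin{align*}
\max(x_1-1,\,x_2-2,\,x_3-3)&\geq0, & \max(x_1-2,\,x_2-1,\,x_4-3)&\geq0,\\
\max(x_1-3,\,x_3-2,\,x_4-1)&\geq0, & \max(x_2-3,\,x_3-1,\,x_4-2)&\geq0,
\end{align*}
numbered line by line. We write a dot for $-\infty$. All negative edges lie in column $0$. So at a feasible basis, each finite coordinate makes its term in some row equal to $0$. The only optimal basic point is therefore $(3,3,\cdot,\cdot)$, where the rows and columns $3$ and $4$ are active. Start at $(\cdot,\cdot,3,3)$, where the rows and columns $1$ and $2$ are active. A path of four pivots must exchange an initial constraint for a final one at every step.

Releasing a row at the start gives an unbounded edge. By the symmetry $1\leftrightarrow2$, $3\leftrightarrow4$, we may thus release column $1$ first, which leads to $(1,\cdot,\cdot,3)$. From there, releasing row $2$ gives an unbounded edge, row $1$ leads to $u=(2,\cdot,\cdot,2)$, and column $2$ leads to $u'=(1,1,\cdot,2)$. At $u$, releasing row $2$ gives an unbounded edge, and releasing column $2$ activates row $1$. At $u'$, releasing row $1$ activates column $2$, and releasing row $2$ activates column $1$. Hence every pivoting rule needs at least five pivots, while $m=4$.
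\end{example}

Whether a polynomial number of pivots always suffices for tropical linear programs remains open. A counterexample to the classical polynomial Hirsch conjecture has recently been reported by OpenAI; see the introduction of \cite{CW26}. In view of this, a polynomial bound would have to use more of the tropical structure than the proof of Proposition~\ref{prop:descend}, which applies to every simple polyhedron.

\end{document}
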